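\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\vspace{4mm}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\large\bf Exact moduli of continuity for the density of a superprocess under a stochastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

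\begin{abstract}
We determine the modulus of continuity of the density of the one-dimensional superprocess under a stochastic flow, jointly in time and space and with its exact constant. In space the modulus is of L\'evy's type. In time, the flow changes the modulus $\de^{1/4}(\log\frac1\de)^{1/2}$ of super-Brownian motion to $\de^{1/4}(\log\frac1\de)^{3/4}$. We also obtain the laws of the iterated logarithm. The initial measure is an arbitrary tempered measure, the drift is bounded and measurable, and the diffusion coefficients are H\"older continuous of some order $\alpha>\frac12$. An example shows that $\alpha=\frac12$ cannot be included.
\end{abstract}

\section{Introduction}

A superprocess under a stochastic flow describes a population of small branching particles which have their own independent motions and are also carried by a common random velocity field. Such models were introduced by Wang \cite{W97,W98} and by Skoulakis and Adler \cite{SA}. On the line the population has a density, and we ask exactly how rough this density is. We begin with the model.

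Let $b,\si_2:\RR\to\RR$ and $\si_1:\RR\to\ell^2$ be bounded Borel functions, and let $W=(W^k)_{k\ge1}$ and $B_1,B_2,\dots$ be independent Brownian motions. Between critical binary branchings, the $i$th particle moves according to
\[
dY_i=b(Y_i)\,dt+\si_1(Y_i)\cdot dW+\si_2(Y_i)\,dB_i .
\]
A scalar $\si_1$ gives the model of \cite{SA}, and $\si_1(x)=g(\cdot-x)\in L^2(\RR)\cong\ell^2$ gives Wang's model. Put $L\phi=b\phi'+\frac12(|\si_1|^2+\si_2^2)\phi''$. The high-density limit is described by the following martingale problem (MP): for $\phi\in C_c^2(\RR)$,
\[
M_t(\phi)=\ip{X_t}{\phi}-\ip{\mu}{\phi}-\int_0^t\ip{X_s}{L\phi}ds
\]
is a continuous local martingale starting at $0$, with
\[
\langle M(\phi)\rangle_t=\int_0^t\Big(\ip{X_s}{\phi^2}+|\ip{X_s}{\si_1\phi'}|^2\Big)ds .
\]
We allow any measure $\mu$ with $\ip{\mu}{w}<\infty$, where $w(x)=\exp(-\lambda\sqrt{1+x^2})$ for some $\lambda>0$. A solution is required to be vaguely continuous, with $\ip{X_t}{w}$ locally bounded in $t$.

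For smooth coefficients with $\si_2$ nondegenerate, Lee, Mueller and Xiong \cite{LMX} showed that $X_t$ has a density which solves
\begin{equation}\label{spde}
\partial_tX=L^*X-\partial_x(\si_1X)\cdot\dot W+\sqrt X\,\dot B,
\end{equation}
where $\dot B$ is a space-time white noise independent of $W$. For Wang's model the equation is due to Dawson, Vaillancourt and Wang \cite{DVW}, and for $\si_1=0$ to Konno and Shiga \cite{KS} and Reimers \cite{Re}. The main result of \cite{LMX} states that, for sufficiently regular $\mu$ and almost every $t$, the density is H\"older continuous in $x$ of any order below $\frac12$. In Wang's model, Li, Wang, Xiong and Zhou \cite{LWXZ} proved joint continuity, with any order below $\frac1{10}$ in time. Hu, Lu and Nualart \cite{HLN} raised $\frac1{10}$ to $\frac14$ by Malliavin calculus, for $g$ in the Sobolev space $H^2$ and $\mu$ with a bounded square integrable density. All of these are upper bounds on the oscillation, and they lose an arbitrarily small power.

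Exact moduli are known for heat equations with Lipschitz nonlinearities and no transport noise; see Hu and Lee \cite{HL} and Qian, Tong, Wang and Xiao \cite{QTWX}. They are obtained from the local linearization of \cite{KSXZ,FKM}, and the logarithm in them has the Gaussian power $\frac12$. We will see that equation (\ref{spde}) behaves differently.

We work under the following local condition (H$_\alpha$): {\em $\cO\subset\RR$ is an open set on which $\si_1$ and $\si_2$ are locally H\"older continuous of order $\alpha\le1$ and $\si_2>0$.} Uniqueness for the MP is not needed, since the results hold for every solution.

The paper is arranged as follows. Section 2 contains a short-time representation of $X$ with frozen coefficients. In Section 3 we use it to construct the density, and in Section 4 to approximate the increments by conditionally Gaussian variables. The modulus of continuity is found in Section 5 and the laws of the iterated logarithm in Section 6. Section 7 treats the case $\alpha=\frac12$.

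To state the main result we need some notation. A nonempty compact set $E\subset\RR$ is called {\em $e$-regular} if, uniformly in $t\in E$ and $0<u\le v\le1$, the largest number of $u$-separated points in $E\cap[t-v,t+v]$ is comparable to $(v/u)^e$. A point is $0$-regular, an interval is $1$-regular, and the middle-thirds Cantor set is $\frac{\log2}{\log3}$-regular. For an $e$-regular set $E\subset(0,\infty)$ and an $f$-regular set $F\subset\cO$, put $D=2e+f$ and
\[
\omega(\de,h)=\sup\big\{|X(t+\tau,x+\eta)-X(t,x)|:\ t\in E,\ x\in F,\ |\tau|\le\de,\ |\eta|\le h\big\}.
\]
Let $r=\max(\sqrt\de,h)$ and $\ell=\log\frac1r$. Let $V(u,v)=\EE|u+\sqrt v\,\mathcal N|$, where $\mathcal N$ is standard normal. If $e>0$, define
\begin{equation}\label{Phi}
\Phi_{\de,h}(x)=\frac{2\ell}{\si_2(x)^2}\max_{0\le q\le2e}(D-q)\,V\Big(h+|\si_1(x)|\sqrt{2q\de\ell},\ \si_2(x)^2\de\Big).
\end{equation}
If $E=\{t\}$, define instead
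\begin{equation}\label{Phi0}
\Phi_{\de,h}(x)=\frac{2f\ell}{\si_2(x)^2}\max_{|\tau|\le\de}V\Big(h+|\si_1(x)\cdot(W_{t+\tau}-W_t)|,\ \si_2(x)^2|\tau|\Big).
\end{equation}

\begin{thm}\label{main}
Suppose that (H$_\alpha$) holds with $\alpha>\frac12$, and let $X$ be a solution of the MP.

\noindent i) Almost surely, for all $t>0$, $X_t$ has a density $X(t,\cdot)$ on $\cO$. It solves (\ref{spde}) on $(0,\infty)\times\cO$ and is locally H\"older continuous there, of every order below $\frac14$ in $t$ and below $\frac12$ in $x$.

\noindent ii) Suppose that $e>0$, or that $E=\{t\}$ and $f>0$. Almost surely on the event $\{\max_{E\times F}X>0\}$,
\begin{equation}\label{modulus}
\lim_{(\de,h)\to(0,0)}\frac{\omega(\de,h)^2}{\max_{(t,x)\in E\times F}X(t,x)\,\Phi_{\de,h}(x)}=1 .
\end{equation}
On the complementary event, $\omega(\de,h)^2=o(r)$ a.s.

\noindent iii) For each $(t,x)\in(0,\infty)\times\cO$, almost surely,
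\begin{align*}
\limsup_{h\downarrow0}\frac{|X(t,x+h)-X(t,x)|}{\sqrt{2h\log\log(1/h)}}&=\frac{\sqrt{X(t,x)}}{\si_2(x)},\\
\limsup_{\de\downarrow0}\frac{|X(t+\de,x)-X(t,x)|}{\de^{1/4}(\log\log(1/\de))^{3/4}}&=\frac{2^{5/4}}{3^{3/4}}\,\frac{\sqrt{|\si_1(x)|X(t,x)}}{\si_2(x)} .
\end{align*}

\noindent iv) Assertion ii) is false for $\alpha=\frac12$.
\end{thm}

Taking $\de=0$ or $h=0$ gives explicit limits.

\begin{cor}\label{cor}
In the setting of Theorem \ref{main} ii), let
\[
M_0=\max_{E\times F}\frac{\sqrt X}{\si_2},\qquad M_1=\max_{E\times F}\frac{\sqrt{|\si_1|X}}{\si_2}.
\]
The following hold almost surely. In all cases,
\begin{equation}\label{space}
\lim_{h\downarrow0}\frac{\omega(0,h)}{\sqrt{h\log(1/h)}}=\sqrt{2D}\,M_0 .
\end{equation}
If $e>0$, then
\begin{equation}\label{time}
\lim_{\de\downarrow0}\frac{\omega(\de,0)}{\de^{1/4}(\log(1/\de))^{3/4}}=c_{e,f}\,M_1,\qquad
c_{e,f}^2=\begin{cases}2(D/3)^{3/2},&f\le4e,\\ f\sqrt{2e},&f>4e.\end{cases}
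\end{equation}
If $e>0$ and $\si_1=0$ on $F$, then
\begin{equation}\label{time0}
\lim_{\de\downarrow0}\frac{\omega(\de,0)}{\de^{1/4}(\log(1/\de))^{1/2}}=\Big(\frac2\pi\Big)^{1/4}\sqrt D\,\max_{E\times F}\sqrt{X/\si_2}.
\end{equation}
If $E=\{t\}$, then
\begin{equation}\label{timefixed}
\limsup_{\de\downarrow0}\frac{\omega(\de,0)}{\de^{1/4}(\log(1/\de))^{1/2}(\log\log(1/\de))^{1/4}}=2^{1/4}\sqrt f\,M_1 .
\end{equation}
\end{cor}

For example, the spatial constant is $\sqrt2$ at a fixed time and $\sqrt6$ on a rectangle. The temporal constant in (\ref{time}) is $2^{5/4}3^{-3/4}$ at a fixed site and $\sqrt2$ on a rectangle. In particular, on any open set on which it does not vanish identically, the density is neither $\frac12$-H\"older in $x$ nor $\frac14$-H\"older in $t$. Some nondegeneracy of $\si_2$ is needed, because for $\si_2\equiv0$ the process can be purely atomic \cite{W97}. We do not consider higher dimensions, where the question in \cite{LMX} is singularity.

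The power $\frac34$ is easiest to understand for constant coefficients. Then $X(t,x)=Y(t,x-\si_1\cdot W_t)$, where $Y$ is the density of a super-Brownian motion. A fixed observer sees the Brownian-like profile of $Y$ sliding past along a Brownian path. This produces oscillations like those of iterated Brownian motion, which were studied by Burdzy \cite{Bu} and by Khoshnevisan and Lewis \cite{KL}. The maximum over $q$ in (\ref{Phi}) balances the size of an increment of $W$ against the number of times at which such an increment occurs.

As noted in \cite{LMX}, the usual convolution formula for (\ref{spde}) contains a divergent stochastic integral. We avoid it by testing $X$, over a short time, against a heat kernel whose center is carried by the flow frozen at one point. The divergent term then acquires the small factor $\si_1-\si_1(x_0)$. Removing a constant transport noise by a random shift is a classical device (see Krylov \cite{Kr}), and a related one-step freezing was used by Fournier and Printems \cite{FP}. We also use the localization of stochastic convolutions from \cite{CJK}, and a moment version of the stochastic domination of \cite{EKY}.

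\section{Freezing the coefficients}

In this section and the next we assume (H$_\alpha$) with $\alpha\in[\frac12,1]$.

As in \cite{LMX}, we use the conditional form of the MP. Write $X_s$ as the image of Lebesgue measure on an interval $I_s$ under its quantile function $\chi_s$. The martingale representation theorem (\cite{KX}, Section 3.3) gives, on an extension of the filtered space $(\Omega,\cF_t,\PP)$, a sequence $W$ and an independent white noise $B'$ such that
\begin{equation}\label{cmp}
M_t(\phi)=\int_0^t\ip{X_s}{\si_1\phi'}\cdot dW_s+N_t(\phi),\qquad N_t(\phi)=\int_0^t\!\!\int_{I_s}\phi(\chi_s(u))B'(ds\,du).
\end{equation}
Thus $N$ is an orthogonal martingale measure with intensity $X_s(dy)ds$, and it is orthogonal to $W$. It is a martingale measure both for $\cF_t$ and for $\cG_t=\cF_t\vee\si(W)$. These are the only properties of $N$ that we use. Integrands of $dW$ will be $\cF_t$-predictable, while integrands of $N$ may depend on the whole path of $W$.

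By truncation, (\ref{cmp}) extends to functions with $|\phi|+|\phi'|+|\phi''|\le Cw$. Take $\phi=w$. Stopping, the Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma show that $Z_T=\sup_{t\le T}\ip{X_t}{w}$ has moments of all orders.

Let $p_v$ be the centered normal density with variance $v$, and put
\[
X^v_t(x)=\ip{X_t}{p_v(\cdot-x)} .
\]
For $j\ge0$, $0\le a\le1$, bounded $v$ and $t\le T$, we have
\begin{gather}
|y|^a|p_v^{(j)}(y)|\le Cv^{(a-j)/2}p_{2v}(y),\label{gauss}\\
|\partial_x^jX^v_t(x)|\le Cv^{-(j+1)/2}e^{\lambda|x|}Z_T.\label{crude}
\end{gather}

Let $r$ be a small parameter. Suppose that a random variable $Y$ and a number $y>0$ depend on $r$ and on other nonrandom parameters. We write $Y\prec y$, or $Y=O_\prec(y)$, if for all $m\ge1$ and $\ep>0$,
\[
\|Y\|_{L^m(\Omega)}\le C_{m,\ep}\,r^{-\ep}y
\]
for small $r$, uniformly in the other parameters. Space-time points always range over a compact subset of $(0,\infty)\times\cO$, which is arbitrary and on which constants may depend. The relation does not change if $r$ is replaced by a parameter lying between two fixed positive powers of $r$. We call $Y$ {\em negligible} if $Y\prec r^k$ for every $k$, and an event negligible if its indicator is. We use the following rules.
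\begin{enumerate}
\item[(R1)] The relation $\prec$ is preserved by sums, products, positive powers and time integrals. A stochastic integral whose quadratic variation is $\prec y^2$ is $\prec y$. These follow from the H\"older, Minkowski and BDG inequalities.
\item[(R2)] The maximum of at most $r^{-C}$ variables, which are uniformly $\prec y$, is $\prec y$. This follows by taking $m$ large.
\item[(R3)] If $Y\prec r^c$ along $r=2^{-n}$ and $c'<c$, then a.s. $|Y|\le r^{c'}$ for large $n$.
\item[(R4)] Suppose that $\partial_x^jX^v_t(x)\prec v^c$ as $v\to0$. By (\ref{crude}) and (R2) on a fine grid, the same holds for the supremum over $x$ in a compact subset of $\cO$. By (\ref{crude}) again, it holds at any random point which has bounded exponential moments of all orders and lies in such a subset outside a negligible event.
\end{enumerate}

For $\gamma\in[0,1]$, let A($\gamma$) be the statement that $X_t^{\rho^2}(x)\prec\rho^{-\gamma}$ as $\rho\to0$. By (\ref{crude}), A(1) is true.

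\begin{lemma}\label{freeze}
Assume A($\gamma$). Fix $K\ge1$ and $j\in\{0,1,2\}$, and let $R$ be the small parameter. Let $R^K\le\rho\le R$, $t_0\le t\le t_0+2R^2$ and $|x-x_0|\le R$. Put
\[
\beta_s=\si_1(x_0)\cdot W_s,\quad \nu=\si_2(x_0)^2,\quad v_s=\rho^2+\nu(t-s),\quad c_s=x-\beta_t+\beta_s,
\]
and $k_s(y)=(-\rho)^jp^{(j)}_{v_s}(y-c_s)$. Then
\begin{equation}\label{frozen}
\rho^j\partial_x^jX^{\rho^2}_t(x)=\rho^j\big(\partial_x^jX_{t_0}^{v_{t_0}}\big)(c_{t_0})+\int_{t_0}^t\!\!\int k_s(y)N(ds\,dy)+O_\prec(R^\alpha\rho^{-\gamma}),
\end{equation}
and the stochastic integral is $\prec R^{(1-\gamma)/2}$.
\end{lemma}
Proof: The center $c_s$ anticipates $W$, so we first use an adapted center. Fix a small $\ep>0$ and a nonrandom $u$ with $|u-x_0|\le R^{1-\ep}$. Put
\[
c^u_s=u+\beta_s-\beta_{t_0},\qquad \phi_s(y)=\phi^u_s(y)=(-\rho)^jp^{(j)}_{v_s}(y-c_s^u).
\]
Then $d\phi_s=\frac12(|\si_1(x_0)|^2-\nu)\phi_s''ds-\phi_s'd\beta_s$. We apply It\^o's product rule to $\ip{X_s}{\phi_s}$. This is immediate from (\ref{cmp}) for finite sums of products of a function of $(s,\beta_s-\beta_{t_0})$ and a function of $y$, and it extends to $\phi_s$ by stopping and approximation. The cross variation is $-\ip{X_s}{\si_1(x_0)\cdot\si_1\phi_s''}ds$. Hence
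\begin{equation}\label{ito}
\ip{X_t}{\phi^u_t}=\ip{X_{t_0}}{\phi^u_{t_0}}+\int_{t_0}^t\!\!\int\phi^u_s(y)N(ds\,dy)+\cR(u),
\end{equation}
where
\begin{align}
\cR(u)={}&\int_{t_0}^t\ip{X_s}{\tfrac12\big(|\si_1-\si_1(x_0)|^2+\si_2^2-\nu\big)\phi_s''+b\phi_s'}ds\nonumber\\
&+\int_{t_0}^t\ip{X_s}{(\si_1-\si_1(x_0))\phi_s'}\cdot dW_s .\label{rem}
\end{align}
The coefficients are bounded, so $|\si_i(y)-\si_i(x_0)|\le C|y-x_0|^\alpha$ for all $y\in\RR$. Also $\rho^2\le v_s\le CR^2$ and $c^u_s-x_0\prec R^{1-\ep}$. By (\ref{gauss}), A($\gamma$) and (R4), for $i=1,2$,
\[
\ip{X_s}{|\phi_s^{(i)}|}\prec v_s^{-(i+\gamma)/2},\qquad
\ip{X_s}{|\cdot-x_0|^\alpha|\phi_s^{(i)}|}\prec R^{\alpha-\ep}v_s^{-(i+\gamma)/2}.
\]
Since logarithmic factors are absorbed by $\prec$, (R1) gives
\begin{align*}
\cR(u)&\prec R^{\alpha-\ep}\int_{t_0}^tv_s^{-1-\gamma/2}ds+\int_{t_0}^tv_s^{-(1+\gamma)/2}ds+R^{\alpha-\ep}\Big(\int_{t_0}^tv_s^{-1-\gamma}ds\Big)^{1/2}\\
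&\prec R^{\alpha-\ep}\rho^{-\gamma}.
\end{align*}

We now pass to the random point $u_*=x-\beta_t+\beta_{t_0}$, for which $\phi_s^{u_*}=k_s$. Let $\hat u$ be a point nearest to $u_*$ in the finite grid
\[
\{u\in x_0+R^{2K+1}\ZZ:\ |u-x_0|\le R^{1-\ep}\}.
\]
As $\hat u$ is $\cG_0$-measurable and takes finitely many values, (\ref{ito}) holds at $u=\hat u$. By (R2), $\cR(\hat u)\prec R^{\alpha-\ep}\rho^{-\gamma}$. The event $\{|u_*-x_0|>R^{1-\ep}\}$ is negligible, so $\hat u-u_*\prec R^{2K+1}$. Moreover $|\partial_u\phi^u_s|\le C\rho^{-2}e^{\lambda|c^u_s|}w$. Replacing $\hat u$ by $u_*$ therefore changes each of the other three terms of (\ref{ito}) by $O_\prec(R^{2K+1}\rho^{-2})=O_\prec(R)$; for the stochastic integral we use BDG in the filtration $\cG_t$. Since $\ep$ is arbitrary, (\ref{frozen}) follows.

Finally, $k_s^2\le Cv_s^{-1/2}p_{2v_s}(\cdot-c_s)$. So the quadratic variation of the integral in (\ref{frozen}) is $\prec\int_{t_0}^tv_s^{-(1+\gamma)/2}ds\prec R^{1-\gamma}$. \qed

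\section{SPDE for the density}

In this section we prove Theorem \ref{main} i) by iterating Lemma \ref{freeze}. For $z=(t,x)$ and $z'=(t',x')$, let $d(z,z')=\max(|t-t'|^{1/2},|x-x'|)$.

\begin{lemma}\label{boot}
A(0) holds, and $\rho^j\partial_x^jX_t^{\rho^2}(x)\prec\rho^{1/2}$ for $j=1,2$.
\end{lemma}
Proof: We use Lemma \ref{freeze} with $x_0=x$ and $t_0=t-R^2$, so that $v_{t_0}$ is comparable to $R^2$. Assume A($\gamma$), and take $j=0$ and $R=\rho^{1/2}$. By (R4),
\[
X^{\rho^2}_t(x)\prec R^{-\gamma}+R^{(1-\gamma)/2}+R^\alpha\rho^{-\gamma}\prec\rho^{-\gamma/2}+\rho^{1/4-\gamma}.
\]
Thus A($\gamma$) implies A($\max(\gamma/2,\gamma-1/4)$). Starting from A(1), we obtain A($\gamma$) for every $\gamma>0$, which is A(0).

Let B($\gamma$) be the statement that $\rho^j\partial_x^jX_t^{\rho^2}(x)\prec\rho^\gamma$ for $j=1,2$. By (\ref{gauss}) and A(0), B(0) is true. Assume B($\gamma$), and take $R=\rho^\theta$ with $\theta\in(0,1)$ fixed. Lemma \ref{freeze}, now under A(0), gives
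\[
\rho^j\partial_x^jX_t^{\rho^2}(x)\prec(\rho/R)^jR^\gamma+R^{1/2}.
\]
Thus B($\gamma$) implies B($\min(1-\theta+\theta\gamma,\theta/2)$). The iterates of $\gamma\mapsto1-\theta+\theta\gamma$ tend to $1$, so we reach B($\theta/2$) after finitely many steps. Letting $\theta\uparrow1$ gives B($1/2$). \qed

\begin{thm}\label{density}
Assertion i) of Theorem \ref{main} holds for $\alpha\in[\frac12,1]$. On each compact rectangle, the H\"older norm of $X$ with respect to $d$, of any order below $\frac12$, has moments of all orders. Moreover,
\begin{equation}\label{approx}
X(t,x)-X^{\rho^2}_t(x)\prec\rho^{1/2}.
\end{equation}
\end{thm}
Proof: By Lemma \ref{boot},
\begin{equation}\label{derivs}
\partial_xX^v_t(x)\prec v^{-1/4},\qquad \partial_vX^v_t(x)=\tfrac12\partial_x^2X^v_t(x)\prec v^{-3/4}.
\end{equation}
Hence $X^v_t(x)$ converges in every $L^m(\Omega)$ as $v\to0$, and the limit $X(t,x)$ satisfies (\ref{approx}).

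Let $d(z,z')\le r$ and $t\le t'$. Lemma \ref{freeze} with $j=0$, $R=\rho=r$ and $(t_0,x_0)=z$ gives
\[
X^{r^2}_{t'}(x')=X^v_t(c)+O_\prec(r^{1/2}),
\]
where $r^2\le v\le Cr^2$ and $c-x\prec r$. By (\ref{derivs}) and (R4), $X^v_t(c)-X^{r^2}_t(x)\prec r^{1/2}$. Therefore $X(z')-X(z)\prec r^{1/2}$. Kolmogorov's criterion gives a nonnegative version with the stated H\"older properties.

For $\phi\in C_c(\cO)$ and fixed $t>0$, letting $v\to0$ in $\int\phi(x)X^v_t(x)dx$ shows that $\ip{X_t}{\phi}=\int\phi(x)X(t,x)dx$ a.s. Both sides are continuous in $t$, so this holds for all $t>0$ and all such $\phi$ simultaneously.

Let $S=\{(s,y)\in(0,\infty)\times\cO:X(s,y)>0\}$. Take an independent white noise $\bar B$, adjoin it to the filtrations, and put
\[
B(ds\,dy)=1_SX(s,y)^{-1/2}N(ds\,dy)+1_{S^c}\bar B(ds\,dy).
\]
By L\'evy's characterization, $B$ is a $\cG_t$-white noise. In particular, it is independent of the $\cG_0$-measurable process $W$. On $(0,\infty)\times\cO$ we have $N=\sqrt X\,B$, so (\ref{cmp}) is the weak form of (\ref{spde}). \qed

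\section{Local linearization}

We first record the variance of an increment of the linear heat equation. Here $\|\cdot\|$ is the norm of $L^2(\RR)$, and $p_v=0$ for $v\le0$.

\begin{lemma}\label{kernel}
Let $u\in\RR$, $\tau\ge0$, $\nu>0$ and $\psi_s=p_{\nu(\tau-s)}(\cdot-u)-p_{-\nu s}$. Then, for $A>0$,
\[
\int_\RR\|\psi_s\|^2ds=\frac{V(u,\nu\tau)}{\nu},\qquad
\int_{-\infty}^{-A}\|\psi_s\|^2ds\le C\big(u^2A^{-1/2}+\tau^2A^{-3/2}\big),
\]
where $C$ is locally bounded in $\nu>0$. Also, $\int_0^\infty\|p_{v+\rho^2}-p_v\|^2dv\le C\rho$.
\end{lemma}
Proof: By the semigroup property, as $A\to\infty$,
\begin{align*}
\int_{-A}^\tau\|\psi_s\|^2ds&=\int_0^{A+\tau}p_{2\nu s}(0)ds+\int_0^Ap_{2\nu s}(0)ds-2\int_0^Ap_{\nu(\tau+2s)}(u)ds\\
&=\frac1\nu\int_0^{2\nu A}\big(p_v(0)-p_{v+\nu\tau}(u)\big)dv+o(1).
\end{align*}
The first formula follows from $p_{v+\nu\tau}(u)=\EE\,p_v(u+\sqrt{\nu\tau}\mathcal N)$ and $\int_0^\infty(p_v(0)-p_v(y))dv=|y|$. The two inequalities follow from $\|p_v^{(j)}\|=C_jv^{-(2j+1)/4}$ and the mean value theorem; in the last one we split the integral at $v=\rho^2$. \qed

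From now until the end of Section 6 we assume $\alpha>\frac12$. Fix $\theta\in[\frac9{10},1)$ with $\theta\alpha>\frac12$. Let $r$ be the small parameter and put $R=r^\theta$. Given a base point $z=(t,x)$, let $\beta_s=\si_1(x)\cdot W_s$ and $\nu=\si_2(x)^2$, and put
\[
g_{t',x'}(s,y)=p_{\nu(t'-s)}(y-x'+\beta_{t'}-\beta_s),\qquad Q_z=[t-R^2,t+R^2]\times[x-R^\theta,x+R^\theta].
\]
For $z'=(t+\tau,x+\eta)$ with $|\tau|\le r^2$ and $|\eta|\le r$, define
\[
\Gamma=\Gamma(z,z')=\int_{Q_z}(g_{z'}-g_z)\,dB,\qquad \Delta(t,\tau,x)=\si_1(x)\cdot(W_{t+\tau}-W_t).
\]
Given $W$, the variables $\Gamma$ are centered Gaussian, and those belonging to disjoint boxes $Q_z$ are independent.

\begin{prop}\label{linear}
There is $\kappa=\kappa(\theta,\alpha)>0$ such that
\begin{align}
X(z')-X(z)&=\sqrt{X(z)}\,\Gamma+O_\prec(r^{1/2+\kappa}),\label{lin}\\
\Var(\Gamma\,|\,W)&=\nu^{-1}V\big(\eta-\Delta(t,\tau,x),\nu|\tau|\big)+O_\prec(r^{1+\kappa}).\label{var}
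\end{align}
\end{prop}
Proof: Put $t_0=t-R^2$ and $u=\eta-\Delta(t,\tau,x)$, so that $u\prec r$. For $s\ge t_0$, the kernels $g_z$ and $g_{z'}$ have variances at most $CR^2$. Outside a negligible event, their centers stay within $R^\theta/2$ of $x$. Their parts in $\{s\ge t_0,\ |y-x|>R^\theta\}$ therefore have negligible $L^2$ norm. The shift by $\beta_s$ does not affect $L^2(dy)$ norms, so Lemma \ref{kernel} applies, with $z$ and $z'$ interchanged if $\tau<0$. It gives (\ref{var}) with an error $\prec r^2/R$. In particular $\Gamma\prec r^{1/2}$.

Apply Lemma \ref{freeze} at $z$ and at $z'$, with $\gamma=j=0$, $x_0=x$ and $\rho=R^2$, and subtract. The remainders are $\prec R^\alpha$. By (\ref{approx}), the left side is $X(z')-X(z)+O_\prec(R)$.

The two initial terms have the form $X^v_{t_0}(c)$. Their variances $v$ are comparable to $R^2$ and differ by at most $Cr^2$, and their centers differ by $u$. By (\ref{derivs}) and (R4), their difference is $\prec r^2R^{-3/2}+rR^{-1/2}\prec rR^{-1/2}$.

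Consider either stochastic integral $\int k\,dN$. Its part outside $Q_z$ is negligible, by the Gaussian decay used above and the moment bounds for $Z_T$. On $Q_z$ we have $N=\sqrt X\,B$. Theorem \ref{density} gives
\[
\sup_{Q_z}\big|\sqrt X-\sqrt{X(t_0,x)}\big|^2\le\sup_{Q_z}|X-X(t_0,x)|\prec R^{\theta/2}.
\]
Since $\iint k^2\,dy\,ds\le CR$, replacing $\sqrt X$ by the $\cG_{t_0}$-measurable number $\sqrt{X(t_0,x)}$ costs $O_\prec(R^{1/2+\theta/4})$. By the last assertion of Lemma \ref{kernel}, replacing $k$ by the corresponding kernel $g$ costs $O_\prec(\rho^{1/2})=O_\prec(R)$. The difference of the two integrals has now become $\sqrt{X(t_0,x)}\,\Gamma$. Replacing $X(t_0,x)$ by $X(z)$ costs $O_\prec(R^{1/4}r^{1/2})$.

The total error is $\prec R^\alpha+rR^{-1/2}+R^{1/2+\theta/4}$. By the choice of $\theta$, each of these is a power of $r$ with exponent larger than $\frac12$. \qed

\section{Modulus of continuity}

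This section contains the proofs of Theorem \ref{main} ii) and Corollary \ref{cor}. The function $V(u,v)$ is even in $u$, nondecreasing in $|u|$ and in $v$, Lipschitz in $(u,\sqrt v)$, and comparable to $|u|+\sqrt v$. In particular, $\Phi_{\de,h}$ is bounded below on $F$ by a positive constant times $r\ell$.

Fix $\ep>0$ so small that $\theta=1-\ep$ is admissible in Section 4, and that $\ep<e/6$ if $e>0$ and $\ep<f/5$ if $E=\{t\}$. We now write $r=2^{-n}$ and $\ell=\log\frac1r$, and consider all $(\de,h)$ with $r/2<\max(\sqrt\de,h)\le r$. This change in the meaning of $\ell$ multiplies $\Phi$ by $1+o(1)$. Below, $c$ denotes positive constants which may depend on $\ep$, and the constants in $O(\cdot)$ may be random and depend on $\ep$. The constants $C$ do not depend on $\ep$. We will prove that, a.s. for large $n$ and all these $(\de,h)$,
\begin{equation}\label{goal}
\Big|\omega(\de,h)^2-\max_{E\times F}X\Phi_{\de,h}\Big|\le C\sqrt\ep\,\max_{E\times F}X\Phi_{\de,h}+O(r^{1+c}).
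\end{equation}
Letting $\ep\to0$ along a sequence then gives Theorem \ref{main} ii).

Let
\[
\Lambda=\{(\tau,\eta)\in r^{2+2\ep}\ZZ\times r^{1+\ep}\ZZ:\ |\tau|\le r^2,\ |\eta|\le r\},
\]
which has at most $Cr^{-3\ep}$ elements. Let $E_n$ and $E_n^*$ be maximal subsets of $E$ which are $r^{2+2\ep}$-separated and $r^{2\ep}$-separated, respectively. Let $F_n$ and $F_n^*$ be maximal subsets of $F$ which are $r^{1+\ep}$-separated and $r^\ep$-separated. We use Proposition \ref{linear} only for polynomially many nonrandom pairs $(z,z')$. By (R2) and (R3), a.s. for large $n$, its errors are at most $r^{1/2+c}$ and $r^{1+c}$ for all these pairs at once.

By Kolmogorov's criterion, $\si_1(\cdot)\cdot W_t$ is a Gaussian process with values in the H\"older space of any order below $\alpha$ on a compact interval of $\cO$. As such, it is H\"older continuous in $t$ of every order below $\frac12$. Hence, a.s. for large $n$ and all $t\in E$, $x,x'\in F$,
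\begin{equation}\label{Delta}
|\Delta(t,\tau,x)-\Delta(t,\tau',x')|\le r^{1+\ep/4}
\end{equation}
whenever $|\tau|,|\tau'|\le r^2$, $|\tau-\tau'|\le r^{2+2\ep}$ and $|x-x'|\le r^\ep$. Also $\Delta=O(r^{1-\ep'})$ for every $\ep'>0$. It follows that $\max_{E\times F}X\Phi_{\de,h}$ changes by $O(r^{1+c})$ if $(\de,h)$ is rounded down to $\Lambda$, or if the maximum is restricted to $E_n^*\times F_n^*$.

We first treat the case $e>0$. Put
\[
V_q=V\big(h+|\si_1(x)|\sqrt{2q\de\ell},\,\si_2(x)^2\de\big),\qquad \Psi_x(q,D')=\frac{2\ell}{\si_2(x)^2}(D'-q)V_q .
\]
We have $|V_q-V_{q'}|\le C|q-q'|^{1/2}V_e$ and $\Phi_{\de,h}(x)\ge2e\ell\,\si_2(x)^{-2}V_e$. Therefore, for $q,q',D'$ in a bounded subset of $[0,\infty)$,
\begin{equation}\label{stable}
|\Psi_x(q',D')-\Psi_x(q,D)|\le C\big(|q-q'|^{1/2}+|D-D'|\big)\Phi_{\de,h}(x).
\end{equation}

\medskip\noindent{\em Upper bound.}
Take $(t,x,\tau,\eta)$ as in the definition of $\omega(\de,h)$. Move $(t,x)$ to a nearest point of $E_n\times F_n$, and round $(\tau,\eta)$ toward zero to $\Lambda$. By Theorem \ref{density}, the increment of $X$ changes by $O(r^{1/2+\ep/4})$. It is therefore enough to consider the quadruples in $E_n\times F_n\times\Lambda$. Since $D\le3$, there are at most $Cr^{-D-6\ep}$ of them. For each one write
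\[
\Delta(t,\tau,x)=|\si_1(x)|\sqrt{|\tau|}\,\xi,\qquad \Gamma=\sqrt{\Var(\Gamma|W)}\,\zeta .
\]
Here $\xi$ and $\zeta$ are independent standard normal variables; if a variance vanishes, we use an auxiliary independent one. As $\PP(\xi^2+\zeta^2>2a\ell)=r^a$, the Borel--Cantelli lemma shows that, a.s. for large $n$ and all quadruples,
\begin{equation}\label{chi}
\xi^2+\zeta^2\le2(D+7\ep)\ell .
\end{equation}

A second constraint comes from the fact that $W$ is common to all sites. Let $q_*=2e+6\ep$. There are at most $Cr^{-2e-5\ep}$ triples $(t,\tau,x_*)$ with $t\in E_n$, $(\tau,0)\in\Lambda$ and $x_*\in F_n^*$. So, a.s. for large $n$, all of them satisfy $|\Delta(t,\tau,x_*)|\le|\si_1(x_*)|\sqrt{2q_*|\tau|\ell}$. By (\ref{Delta}) and the H\"older continuity of $\si_1$, the same inequality holds for all $x\in F$, up to an error $O(r^{1+c})$.

Put $q=\min(\xi^2/(2\ell),q_*)$. For $|\tau|\le\de$ the two constraints give
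\[
|\Delta(t,\tau,x)|\le|\si_1(x)|\sqrt{2q\de\ell}+O(r^{1+c}),\qquad \zeta^2\le2(D+7\ep-q)\ell .
\]
If also $|\eta|\le h$, then (\ref{var}) and (\ref{stable}) yield
\[
\Gamma^2\le\Psi_x(q,D+7\ep)+O(r^{1+c})\le(1+C\sqrt\ep)\Phi_{\de,h}(x)+O(r^{1+c}).
\]
Together with (\ref{lin}), this is the upper bound in (\ref{goal}).

\medskip\noindent{\em Lower bound.}
Since $\omega$ is monotone, we may round $(\de,h)$ down to $\Lambda$. Fix such a pair, a point $(t_*,x_*)\in E_n^*\times F_n^*$, and $q\in\ep\ZZ\cap[0,2e-11\ep]$. There are polynomially many such choices. By regularity we can choose
\begin{itemize}
\item at least $cr^{-2e+4\ep}$ times $t_i\in E$, within $r^{2\ep}$ of $t_*$ and $3R^2$-separated;
\item at least $cr^{-f+3\ep}$ sites $x_j\in F$, within $r^\ep$ of $x_*$ and $3R^\theta$-separated.
\end{itemize}
The boxes $Q_{(t_i,x_j)}$ are disjoint. Call $t_i$ {\em good} if
\[
-\Delta(t_i,\de,x_*)\ge|\si_1(x_*)|\sqrt{2q\de\ell}.
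\]
These events are independent, and each has probability at least $r^{q+\ep}$ for large $n$. By Chernoff's bound, there are at least $cr^{-2e+q+5\ep}$ good times, except with probability at most $\exp(-cr^{-6\ep})$.

Now condition on $W$. Let $\Gamma_{ij}=\Gamma((t_i,x_j),(t_i+\de,x_j+h))$, and let $\zeta_{ij}$ be its normalization as above. The $\zeta_{ij}$ are conditionally independent standard normal variables. Each satisfies
\begin{equation}\label{large}
\zeta_{ij}^2\ge2(D-11\ep-q)\ell
\end{equation}
with probability at least $r^{D-q-10\ep}$. At least $cr^{-D+q+8\ep}$ pairs $(i,j)$ have $t_i$ good. So (\ref{large}) holds for one of these pairs, except with probability at most $\exp(-cr^{-2\ep})$. By the Borel--Cantelli lemma, a.s. for large $n$, such a pair exists for every choice of $(\de,h,t_*,x_*,q)$.

For this pair, (\ref{Delta}) gives
\[
h-\Delta(t_i,\de,x_j)\ge h+|\si_1(x_*)|\sqrt{2q\de\ell}-r^{1+\ep/4}.
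\]
Moreover $X(t_i,x_j)=X(t_*,x_*)+O(r^c)$ and $\si_2(x_j)=\si_2(x_*)+O(r^c)$. By (\ref{lin}) and (\ref{var}),
\[
\omega(\de,h)^2\ge X(t_*,x_*)\Psi_{x_*}(q,D-11\ep)-O(r^{1+c}).
\]
Every point of $[0,2e]$ is within $12\ep$ of an admissible $q$. Maximizing over $q$ and $(t_*,x_*)$ and using (\ref{stable}), we obtain the lower bound in (\ref{goal}).

\medskip\noindent{\em The case $E=\{t\}$.}
Here $D=f$, and (\ref{chi}) gives $\zeta^2\le2(f+7\ep)\ell$. By (\ref{var}) and (\ref{Phi0}), we have $\Gamma^2\le(1+7\ep/f)\Phi_{\de,h}(x)+O(r^{1+c})$. The upper bound follows as before.

For the lower bound, fix $x_*\in F_n^*$ and $(\tau,\eta)\in\Lambda$, and choose the sites $x_j$ as above. Let $\zeta_j$ be the normalization of $\Gamma((t,x_j),(t+\tau,x_j+\eta))$. Given $W$, the events $\{\zeta_j^2\ge2(f-5\ep)\ell\}$ are independent, and each has probability at least $r^{f-4\ep}$. One of them occurs, except with probability at most $\exp(-cr^{-\ep})$. Hence, a.s. for large $n$, this is so for all $x_*$ and $(\tau,\eta)$. Now take $\tau$ to be a maximizer in (\ref{Phi0}) at $x_*$, rounded toward zero. Take $\eta=\pm h$, rounded toward zero, with sign opposite to that of $\Delta(t,\tau,x_*)$. Then (\ref{lin}), (\ref{var}) and (\ref{Delta}) give
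\[
\omega(\de,h)^2\ge(1-5\ep/f)X(t,x_*)\Phi_{\de,h}(x_*)-O(r^{1+c}).
\]
This completes the proof of (\ref{goal}), and of Theorem \ref{main} ii). \qed

\noindent{\em Proof of Corollary \ref{cor}}: For $\de=0$, both definitions give $\Phi_{0,h}=2D\si_2^{-2}h\log\frac1h$, which proves (\ref{space}). For $h=0$ we have $2\ell=\log\frac1\de$. Since $V(u,v)=|u|+O(\sqrt v)$, (\ref{Phi}) becomes
\[
\Phi_{\de,0}=\frac{|\si_1|}{\si_2^2}\,\de^{1/2}\Big(\log\frac1\de\Big)^{3/2}\max_{0\le q\le2e}(D-q)\sqrt q+O\Big(\de^{1/2}\log\frac1\de\Big).
\]
The maximum is attained at $q=\min(D/3,2e)$, which proves (\ref{time}). Formula (\ref{time0}) follows from $V(0,v)=\sqrt{2v/\pi}$.

For $E=\{t\}$ we have
\[
\Phi_{\de,0}(x)=\frac{f\log(1/\de)}{\si_2(x)^2}\Big(\max_{|\tau|\le\de}|\Delta(t,\tau,x)|+O(\sqrt\de)\Big).
\]
Let $F'\subset F$ be compact and nonempty. The processes $\tau\mapsto\Delta(t,\pm\tau,\cdot)$ are Brownian motions in $C(F')$. The law of the iterated logarithm of Kuelbs and LePage \cite{KuL}, after time inversion, gives
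\[
\limsup_{\de\downarrow0}\frac{\max_{|\tau|\le\de,\,x\in F'}|\Delta(t,\tau,x)|}{\sqrt{2\de\log\log(1/\de)}}=\max_{F'}|\si_1|\quad\text{a.s.}
\]
Apply this to the intersections of $F$ with closed rational intervals, and use the continuity of $X(t,\cdot)/\si_2^2$. This proves (\ref{timefixed}). \qed

\section{Laws of the iterated logarithm}

We prove Theorem \ref{main} iii). We use the following theorem of Burdzy \cite{Bu}. If $\mathcal B$ is a two-sided standard Brownian motion and $Y$ is an independent standard Brownian motion, then
\begin{equation}\label{burdzy}
\limsup_{\de\downarrow0}\frac{\mathcal B(Y_\de)}{\de^{1/4}(\log\log(1/\de))^{3/4}}=\frac{2^{5/4}}{3^{3/4}}\quad\text{a.s.}
\end{equation}
By symmetry, the same holds for $|\mathcal B(Y_\de)|$.

Fix $z=(t,x)$, and let $\beta$ and $\nu$ be as in Section 4. Put
\[
U(t',u)=\int_0^{t'}\!\!\int p_{\nu(t'-s)}(y-x+\beta_t-\beta_s-u)B(ds\,dy).
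\]
Given $W$, this is a centered Gaussian field whose covariance does not depend on $W$. Thus $U$ is independent of $W$, and it has the law of the solution of $\partial_tU=\frac\nu2\partial_u^2U+\dot B$ with zero initial value. By Lemma \ref{kernel}, its increments have variance at most $Cd$. We take a version that is locally H\"older with respect to $d$ of every order below $\frac12$. The field
\[
G(t',x')=U(t',x'-x-\beta_{t'}+\beta_t)
\]
has the same H\"older property, and $G(z')=\int g_{z'}\,dB$ a.s. for each $z'$.

By Lemma \ref{kernel} and the tail estimate in the proof of Proposition \ref{linear}, we have $G(z')-G(z)-\Gamma(z,z')\prec rR^{-1/2}$. Apply this and (\ref{lin}) on the grid $z+\Lambda$, using (R2) and (R3). Between grid points, use the H\"older continuity of $X$ and $G$. We obtain, almost surely,
\begin{equation}\label{pathlin}
X(z')-X(z)=\sqrt{X(z)}\,\big(G(z')-G(z)\big)+o\big(d(z,z')^{1/2}\big)\quad\text{as }z'\to z .
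\end{equation}

Extend the white noise driving $U$ to negative times, independently of everything else. By Lemma \ref{kernel} with $\tau=0$,
\begin{equation}\label{profile}
U(t,u)-U(t,0)=\nu^{-1/2}\mathcal B(u)+S(u).
\end{equation}
Here $\mathcal B$ is a two-sided standard Brownian motion independent of $W$. The correction $S$ comes from the negative times, and satisfies $S(0)=0$ and $\EE|S(u)-S(u')|^2\le C|u-u'|^2$. Being Gaussian, $S$ is locally H\"older of order $\frac34$. The spatial law now follows from (\ref{pathlin}), (\ref{profile}) and Khintchine's law for $\mathcal B$.

For the temporal law, put $Y_\de=\beta_t-\beta_{t+\de}$. This is a Brownian motion with variance $|\si_1(x)|^2$ per unit time, and
\[
G(t+\de,x)-G(t,x)=\big[U(t+\de,Y_\de)-U(t,Y_\de)\big]+\nu^{-1/2}\mathcal B(Y_\de)+S(Y_\de).
\]
The last term is $o(\de^{1/4})$. To bound the bracket, let $J$ be an interval of length $2^{-n/2}$. Dudley's entropy bound and Borell's inequality give, for $a>0$,
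\[
\PP\Big(\sup_{\de\le2^{-n},\,u\in J}|U(t+\de,u)-U(t,u)|>2^{-n/4}(C+a)\Big)\le2e^{-a^2/C}.
\]
Almost surely for large $n$, we have $|Y_\de|\le n2^{-n/2}$ for all $\de\le2^{-n}$. This range is covered by $2n$ intervals $J$. Taking $a$ to be a large multiple of $\sqrt{\log n}$, we see that the bracket is $O(\de^{1/4}(\log\log\frac1\de)^{1/2})$ a.s. So only $\nu^{-1/2}\mathcal B(Y_\de)$ contributes at the scale $\de^{1/4}(\log\log\frac1\de)^{3/4}$. The result follows from (\ref{pathlin}), (\ref{burdzy}) and Brownian scaling. \qed

\section{The case $\alpha=\frac12$}

At $\alpha=\frac12$, the term driven by $W$ in (\ref{rem}) can be as large as the branching noise. Take a scalar $W$ and
\[
b=0,\qquad\si_2=1,\qquad\si_1(x)=\min(|x|,1)^{1/2},\qquad\mu=\de_0 .
\]
Then (H$_{1/2}$) holds with $\cO=\RR$.

A solution of the MP is obtained by the usual compactness argument. Approximate $\si_1$ uniformly by smooth functions, for which solutions $X^n$ exist \cite{SA}. Their total masses are martingales with uniformly bounded moments. The drift and the quadratic variation rate of $\ip{X^n}{\phi}$ are bounded in terms of the total mass, so the laws are tight for the vague topology. Since $\si_1$ is continuous, any limit $X$ solves the MP, and $\EE\ip{X_t}{1}\le1$ by Fatou's lemma. By Theorem \ref{density}, $X$ has a continuous density.

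\begin{prop}\label{counter}
There is $c_0>0$ such that, for $F=\{0\}$ and every nondegenerate compact interval $E\subset(0,\infty)$,
\[
\limsup_{h\downarrow0}\frac{\omega(0,h)}{\sqrt{h\log(1/h)}}\ge2\max_{t\in E}\sqrt{X(t,0)+c_0X(t,0)^2}\quad\text{a.s.}
\]
For some such $E$, we have $\max_{t\in E}X(t,0)>0$ with positive probability.
\end{prop}
Proof: Fix $\theta\in[\frac9{10},1)$. Let $r=h$, $R=h^\theta$, $\rho=R^2$, $t_0=t-R^2$ and $x_0=0$. Then $\beta=0$ and $\nu=1$, so we can use (\ref{ito}) directly at $u=0$ and $u=h$, with $j=0$. All estimates in the proof of Proposition \ref{linear} remain valid, except that we now keep the remainder. For some $\kappa>0$ they give
\[
X(t,h)-X(t,0)=\sqrt{X(t,0)}\,\Gamma+\cR(h)-\cR(0)+O_\prec(h^{1/2+\kappa}).
\]
Here $\Gamma$ is the integral against $B$ of a nonrandom kernel supported in $Q_{(t,0)}$, and $\Var\Gamma\sim h$.

Since $\si_1(y)^2\le|y|$, the $ds$ integral in (\ref{rem}) is $\prec R$. In the $dW$ integral we replace $\ip{X_s}{\si_1\phi_s'}$ by $X(t_0,0)\int|y|^{1/2}\phi_s'(y)dy$. The region $|y|>R^\theta$ contributes a negligible amount. On the remaining region $X(s,y)-X(t_0,0)\prec R^{\theta/2}$ uniformly, so the error in the integrand is $\prec R^{\theta/2}R^{1/2}v_s^{-1/2}$. The error in the integral is therefore $\prec R^{(1+\theta)/2}$.

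Put $m_h(v)=\int|y|^{1/2}p_v'(y-h)dy$. By symmetry $m_0=0$, and by scaling $m_h(v)=h^{-1/2}m_1(v/h^2)$. The function $m_1$ is continuous, tends to $-\frac12$ as $v\to0$, and is $O(v^{-3/4})$ as $v\to\infty$. Thus $c_0=\int_0^\infty m_1(v)^2dv\in(0,\infty)$. Since $\rho\ll h\ll R$, the Gaussian variable
\[
\Gamma'=\int_{t_0}^tm_h(\rho^2+t-s)\,dW_s
\]
has variance asymptotic to $c_0h$. Replacing $X(t_0,0)$ by $X(t,0)$ costs $O_\prec(R^{1/2}h^{1/2})$. After decreasing $\kappa$ if necessary, we have
\begin{equation}\label{twonoise}
X(t,h)-X(t,0)=\sqrt{X(t,0)}\,\Gamma+X(t,0)\,\Gamma'+O_\prec(h^{1/2+\kappa}).
\end{equation}

Let $I\subset E$ be a nondegenerate rational interval, and let $q_1,q_2>0$ be rationals with $q_1+q_2<2\theta$. Choose about $h^{-2\theta}$ times in $I$ which are $3R^2$-separated. All the variables $\Gamma$ and $\Gamma'$ attached to these times are independent. At each time, the event
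\[
\Big\{\Gamma\ge\sqrt{2q_1h\log(1/h)},\quad\Gamma'\ge\sqrt{2q_2c_0h\log(1/h)}\Big\}
\]
has probability $h^{q_1+q_2+o(1)}$. Along $h=2^{-n}$, a.s. for large $n$, one of these events occurs. By (\ref{twonoise}), (R2) and (R3), the upper limit in the statement is at least
\[
\min_{t\in I}\Big(\sqrt{2q_1X(t,0)}+\sqrt{2q_2c_0}\,X(t,0)\Big).
\]
Shrink $I$, let $\theta\uparrow1$, and optimize over $q_1+q_2<2$. This proves the first assertion.

Suppose that $X(t,0)=0$ a.s. for every $t>0$. Let $\psi(y)=e^{-|y|}$, $\psi_v=p_v*\psi$ and $m(t)=\EE\ip{X_t}{\psi}$. We have $\psi_v''=\psi_v-2p_v$ and $1\le1+\si_1^2\le2$, so $L\psi_v\ge\frac12\psi_v-2p_v$. Apply the MP to $\psi_v$ and let $v\to0$. By (\ref{approx}), $\EE X^v_u(0)\to0$ locally uniformly in $u>0$. Hence
\[
m(t)\ge m(s)+\frac12\int_s^tm(u)\,du,\qquad 0<s<t .
\]
As $m(0+)=1$, this forces $m(t)>1$, which contradicts $\EE\ip{X_t}{1}\le1$. The second assertion follows. \qed

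In this example $D=2$, so (\ref{space}) would give the limit $2\max_{t\in E}\sqrt{X(t,0)}$. Proposition \ref{counter} shows that this is false with positive probability. This proves iv) and completes the proof of Theorem \ref{main}.

\end{document}
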